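\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\dv}{\operatorname{div}}

\title[Compressible Navier-Stokes equations with energy-critical dissipation]
{Global existence of large strong solutions for the compressible
Navier-Stokes equations with energy-critical dissipation and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The barotropic compressible Navier-Stokes equations with pressure
$\rho^\gamma$, $\gamma\ge1$, and dissipation of order $2\alpha$ are studied on
the torus of dimension $n=2,3$. A unique global strong solution is shown to
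exist for data of arbitrary size whenever
$\alpha\ge\frac12+\frac n4+\frac n{4\gamma}$. This is the exponent at which the
energy is scale invariant, so the result is the compressible counterpart of the
theorem of J.-L. Lions. Vacuum is allowed, and neither symmetry nor a
compatibility condition is imposed. Smooth solutions without vacuum stay smooth
for all time. In particular, a biharmonic viscosity prevents implosion in three
dimensions for every $\gamma\ge1$.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the compressible Navier-Stokes equations with fractional
dissipation on $\T^n=(\R/2\pi\mathbb Z)^n$:
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\qquad x\in\T^n,\ t>0,\vspace{2mm}\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+Au+\nabla P=0,\vspace{2mm}\\
\rho|_{t=0}=\rho_0,\quad \rho u|_{t=0}=\rho_0u_0.
\end{array}\right.
\end{equation}
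The unknowns are the density $\rho\ge0$ and the velocity $u$, and the pressure
is $P=\rho^\gamma$ with $\gamma\ge1$. The model dissipation is
$A=(-\Delta)^\alpha$. More generally, with $\Lambda=(-\Delta)^{\frac12}$, we take
\begin{equation}\label{A}
A=\mathcal L_0+\Lambda^{2\alpha-2}\mathcal L_1,\qquad
\mathcal L_i=-\mu_i\Delta-(\mu_i+\lambda_i)\nabla\dv,\qquad
\nu_i:=2\mu_i+\lambda_i,
\end{equation}
where the coefficients are constants with $\mu_1,\nu_1>0$ and
$\mu_0,\nu_0\ge0$. Thus the Newtonian viscosity may be kept or dropped. Integer
values of $\alpha$ occur in the theory of multipolar fluids \cite{NS}, and
$\alpha=2$ describes a linear bipolar fluid.

For $\alpha=1$, \eqref{CNS} is the classical compressible Navier-Stokes system.
Global solutions are known near equilibrium or for small energy
\cite{MN,Hoff,HLX}, and large weak solutions were constructed in
\cite{PLL,FNP}. In two dimensions, large strong solutions are global if the bulk
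viscosity grows fast enough with the density; see Vaigant-Kazhikhov \cite{VK}
and, for linear growth, the recent work \cite{LLY}. In three dimensions and with
constant viscosities, global regularity is false. For certain $\gamma$,
Merle-Rapha\"el-Rodnianski-Szeftel \cite{MRRS} found smooth solutions whose
density becomes infinite in finite time, and such implosions also occur on
$\T^3$ \cite{CGSS}. This raises the question of how much dissipation is enough to
exclude all singularities.

For incompressible fluids there is a classical sufficient condition. J.-L. Lions
\cite{JLL} proved global regularity for $\alpha\ge\frac12+\frac n4$, that is, down
to the exponent at which the energy is scale invariant; see \cite{Tao} for a
logarithmic refinement. The theorem was carried over to incompressible fluids of
variable density by Fang-Zi \cite{FZ} without vacuum, and by Wang-Ye \cite{WY}
with vacuum. We refer to \cite{HSWZ,FLW} for later progress in the critical case
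$n=2$, $\alpha=1$. In all of these works the density is bounded from the outset,
because it is transported by a divergence-free field.

No such bound is available for \eqref{CNS}. Ne\v cas-Novotn\'y-\v Silhav\'y
\cite{NNS} obtained large global solutions for compressible multipolar fluids by
taking the order so high that the dissipation controls the Lipschitz norm of the
velocity. In our notation this means $\alpha>1+\frac n2$, which leaves out the
linear bipolar fluid. Fractional dissipation has also been studied near a
constant state, see for instance \cite{WZ}. To the best of our knowledge, global
regularity for general large data has remained open for $n=2,3$ and
$1<\alpha\le1+\frac n2$.

Scaling indicates what the compressible form of Lions' theorem should be. On
$\R^n$ and with $\mathcal L_0=0$, the system is invariant under
$$
(\rho,u)\mapsto(\lambda^a\rho,\lambda^bu)(\lambda x,\lambda^{b+1}t),\qquad
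a=\frac{2(2\alpha-1)}{\gamma+1},\quad b=\frac{(\gamma-1)(2\alpha-1)}{\gamma+1}.
$$
The energy is multiplied by $\lambda^{a\gamma-n}$. It is therefore invariant
exactly when $\alpha$ equals
\begin{equation}\label{alphac}
\alpha_c:=\frac12+\frac n4+\frac n{4\gamma}.
\end{equation}
Our purpose is to prove global regularity for every $\alpha\ge\alpha_c$,
including the endpoint.

We write $\|\cdot\|_r$ for the norm of $L^r(\T^n)$, $\int$ for the integral over
$\T^n$, $\bar v$ for the mean of $v$, and $\dot v=v_t+u\cdot\nabla v$ for the
material derivative. For $x\in\T^n$, $|x|$ is the distance to the origin. Since
$\alpha\ge\alpha_c$ implies $\alpha>1$ and $2\alpha>1+\frac n2$, we can fix an
exponent $p$ with
\begin{equation}\label{p}
n<p<\infty,\qquad H^{2\alpha}(\T^n)\hookrightarrow W^{2,p}(\T^n).
\end{equation}
Every $p>n$ close to $n$ will do. The letter $C$ stands for constants depending
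only on $n,p,\gamma,A$ and on upper bounds for $\|\rho_0\|_\infty$,
$\|u_0\|_{H^\alpha}$ and $(\int\rho_0)^{-1}$. Constants $C_T$ may depend in
addition on $T$ and on an upper bound for $\|\nabla\rho_0\|_p$.

By a global strong solution we mean a pair $(\rho,u)$ which satisfies
\eqref{CNS} almost everywhere and, for every $T>0$,
\begin{equation}\label{class}
\begin{gathered}
0\le\rho\in L^\infty(0,T;W^{1,p}),\qquad
u\in L^\infty(0,T;H^\alpha)\cap L^2(0,T;H^{2\alpha}),\\
\rho_t\in L^\infty(0,T;L^2),\qquad \sqrt\rho\,u_t\in L^2(0,T;L^2),\qquad
\sqrt t\,u_t\in L^2(0,T;H^\alpha).
\end{gathered}
\end{equation}
Then $\rho$ and $\rho u$ lie in $H^1(0,T;L^2)$, so the initial conditions make
sense. The main result reads as follows.

\begin{thm}\label{Th1}
Let $n\in\{2,3\}$, $\gamma\ge1$ and $\alpha_c\le\alpha<1+\frac n2$. Suppose that
\begin{equation}\label{data}
0\le\rho_0\in W^{1,p}(\T^n),\qquad \rho_0\not\equiv0,\qquad
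u_0\in H^\alpha(\T^n).
\end{equation}
Then \eqref{CNS} has a unique global strong solution. If $\rho_0,u_0$ are smooth
and $\rho_0>0$, the solution is smooth and $\rho>0$ on $\T^n\times[0,\infty)$.
Moreover, for all data \eqref{data} and all $t>0$,
\begin{equation}\label{unif}
\|u(t)\|_{H^\alpha}\le C,\qquad \|\rho(t)\|_\infty\le Ce^{Ct},
\end{equation}
and, with $u_\infty=\int\rho_0u_0/\int\rho_0$,
\begin{equation}\label{decay}
\lim_{t\to\infty}\|\sqrt\rho\,(u-u_\infty)(t)\|_2=0.
\end{equation}
\end{thm}

\begin{rem}
For $n=3$ we have $\alpha_c=\frac54+\frac3{4\gamma}\le2$. Hence the linear
bipolar fluid is globally regular for all $\gamma\ge1$, the isothermal case being
critical. For a monatomic gas $\alpha_c=\frac{17}{10}$, to be compared with the
condition $\alpha>\frac52$ above. As $\gamma\to\infty$, $\alpha_c$ decreases to
Lions' exponent. For $n=2$, any $\alpha>1$ suffices once
$\gamma\ge\frac1{2(\alpha-1)}$.
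\end{rem}

\begin{rem}
The exponent $\alpha_c$ is critical in the sense of scaling. We do not claim that
singularities form for all $\alpha<\alpha_c$. We also do not treat the whole
space, and we do not obtain a bound for the density that is uniform in time.
\end{rem}

Let us describe the proof. It starts from the key observation of Wang-Ye
\cite{WY}: when a Lebesgue norm of the density is controlled for all time, the
H\"older and Sobolev inequalities bound $\|\sqrt\rho\,v\|_2$ by a Sobolev norm of
$v$, regardless of vacuum and of how the mass is distributed. For \eqref{CNS} the
energy controls $\|\rho\|_\gamma$, and the observation takes the form
\begin{equation}\label{keyintro}
\|\sqrt\rho\,v\|_2\le C\|v\|_{H^{\frac n{2\gamma}}}.
\end{equation}
By duality, $Av=\rho g$ and $\sqrt\rho\,g\in L^2$ imply
$v\in H^{2\alpha-\frac n{2\gamma}}$. For $\alpha=\alpha_c$ this space is
$H^{1+\frac n2}$, which just fails to consist of Lipschitz functions.

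We split $u=w+z$, where $Az=-\nabla P$ and $Aw=-\rho\dot u$. This is the
fractional version of the effective flux and effective velocity of
\cite{Hoff,PLL,Haspot}. Two difficulties then appear. One is the failure of the
embedding for $w$. The other is that the energy gives no bound for $z$ in
$H^\alpha$. Both are resolved by the Riesz energy of the pressure,
$$
Z\simeq\iint\frac{P(x)P(y)}{|x-y|^{s}}\,dx\,dy,\qquad s=n+2-2\alpha.
$$
On the one hand, $Z$ limits the concentration of the density, and so improves
\eqref{keyintro} at frequencies above $Z^{1/s}$ (Lemma \ref{Lfreq}). On the
other hand, the part of $\frac d{dt}Z$ that is cubic in $P$ has a good sign, up to
lower order terms. The field $z$ can bring two particles closer together, but a
one-sided Lipschitz estimate shows that the drop of pressure caused by expansion
compensates for this (Lemmas \ref{Lz} and \ref{LZ}). This sign is the main new
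point. For $Y\simeq1+\|\Lambda^\alpha w\|_2^2+Z$ we obtain
$$
\frac d{dt}Y+\|\sqrt\rho\,\dot u\|_2^2\le CY^2,
$$
without any pointwise bound on the density. Testing the momentum equation with
$z$, in the spirit of the pressure estimates of \cite{PLL,FNP}, shows that $Y$ is
locally integrable in time up to a factor $\log Y$. A logarithmic Gronwall
argument of the type used in \cite{BG,Des} closes the estimate. Only then do we
bound the density. Vacuum and uniqueness are handled by time-weighted estimates,
as in \cite{Li,WY}.

Section 2 contains the proof of Theorem \ref{Th1}. The easier range
$\alpha\ge1+\frac n2$, which includes the planar bipolar fluid, is treated in
the appendix.

\section{The proof of Theorem \ref{Th1}}

We first construct local solutions for smooth data with positive density. We
then derive estimates that do not depend on the lower bound of the density, and
use them to continue the solutions for all time. General data are reached by
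approximation in the last step.

The symbol $a(\xi)$ of $A$ is a real symmetric matrix, even and $C^1$ in $\xi$.
For $\xi\in\mathbb Z^n$ it is comparable to $|\xi|^{2\alpha}I$. In particular
$\int Av\cdot v\simeq\|\Lambda^\alpha v\|_2^2$, and $A$ is invertible on fields
of mean zero.

\subsection{Local well-posedness}

For an integer $m\ge0$, let $\X^m_T$ be the space with norm
$$
\|v\|_{\X^m_T}=\|v\|_{L^\infty(0,T;H^{m+\alpha})}
+\|v\|_{L^2(0,T;H^{m+2\alpha})}+\|v_t\|_{L^2(0,T;H^m)}.
$$

\begin{lemma}\label{Llin}
Suppose $\rho\ge R^{-1}$ and
$\|\rho\|_{L^\infty(0,T;L^\infty\cap W^{m,p})}\le R$. For
$v_0\in H^{m+\alpha}$ and $f\in L^2(0,T;H^m)$, the problem $\rho v_t+Av=f$,
$v(0)=v_0$ has a unique solution in $\X^m_T$, and
$$
\|v\|_{\X^m_T}\le C(m,R,T)\big(\|v_0\|_{H^{m+\alpha}}+\|f\|_{L^2(0,T;H^m)}\big),
$$
with a constant that is nondecreasing in $T$.
\end{lemma}

\begin{proof}
It suffices to prove the estimate for the Fourier-Galerkin approximations.
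Testing with $v_t$ bounds $v_t$ in $L^2L^2$ and $v$ in $L^\infty H^\alpha$; this
also gives uniqueness. For $|\beta|=m\ge1$, apply $\partial^\beta$ and test with
$\partial^\beta v_t$. Since $p>n$, the Leibniz rule and the embedding
$H^{\frac np}\hookrightarrow L^{\frac{2p}{p-2}}$ give
$$
\|[\partial^\beta,\rho]v_t\|_2\le C(m,R)\|v_t\|_{H^{m-1+\frac np}}
\le\varepsilon\|v_t\|_{H^m}+C(m,R,\varepsilon)\|v_t\|_2 .
$$
For small $\varepsilon$ we obtain the bounds of $v_t$ in $L^2H^m$ and of $v$ in
$L^\infty H^{m+\alpha}$. The equation then bounds $Av$ in $L^2H^m$, since
multiplication by $\rho$ is bounded on $H^m$.
\end{proof}

We also recall the standard estimate for $\rho_t+\dv(\rho v)=0$, a consequence of
the Leibniz rule and the Gagliardo-Nirenberg inequality:
\begin{equation}\label{transport}
\frac d{dt}\|\rho\|_{W^{l,p}}\le C(l)\big(\|\nabla v\|_\infty\|\rho\|_{W^{l,p}}
+\|\rho\|_\infty\|\nabla v\|_{W^{l,p}}\big),\qquad l\ge1.
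\end{equation}

\begin{lemma}[Local solution]\label{Lloc}
Let $m>\frac n2+2$, $0<\rho_0\in W^{m+1,p}$ and $u_0\in H^{m+\alpha}$. There is
$T>0$, depending on the data only through these norms and $\min\rho_0$, such that
\eqref{CNS} has a unique solution with $0<\rho\in C([0,T];W^{m+1,p})$ and
$u\in\X^m_T$.
\end{lemma}

\begin{proof}
Let $\|v\|_{\X^m_T}\le N$ and $T\le1$. Solve $\rho_t+\dv(\rho v)=0$ with datum
$\rho_0$, and then
$$
\rho u_t+Au=-\rho v\cdot\nabla v-\nabla\rho^\gamma,\qquad u(0)=u_0.
$$
By \eqref{p}, the norm of $v$ in $L^1W^{m+2,p}$ is $O(\sqrt TN)$. So, for
$T=T(N)$ small, \eqref{transport} gives $\rho\ge\frac12\min\rho_0$ and
$\|\rho\|_{W^{m+1,p}}\le2\|\rho_0\|_{W^{m+1,p}}$. The right-hand side above is
$O(\sqrt T(1+N^2))$ in $L^2H^m$. By Lemma \ref{Llin}, the map $v\mapsto u$
preserves the ball if $N$ is large and $T$ is small.

For two fields in the ball, with difference $\delta v$, the continuity equations
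give $\|\delta\rho\|_{L^\infty H^1}=O(\sqrt T)\|\delta v\|_{L^2H^2}$. Lemma
\ref{Llin} with $m=0$ then yields
$\|\delta u\|_{\X^0_T}=O(\sqrt T)\|\delta v\|_{\X^0_T}$. The ball is closed in
$\X^0_T$, and the contraction principle applies.
\end{proof}

Until Subsection \ref{Sfinal}, the data are smooth, $\rho_0>0$, and $(\rho,u)$ is
the solution of Lemma \ref{Lloc} on its maximal interval $[0,T^*)$. We take $m$ so
large that the computations below are classical. All estimates are understood for
times less than $T^*$. Mass and momentum are conserved. Replacing $(\rho,u)$ by
$(\rho,u-u_\infty)(x+tu_\infty,t)$, we may assume that
\begin{equation}\label{mom}
\int\rho u=0.
\end{equation}

\subsection{Energy estimate and density-weighted inequalities}

Set
$$
D=\int Au\cdot u,\qquad G=\int\rho|\dot u|^2.
$$

\begin{lemma}\label{Len}
We have
\begin{equation}\label{energy}
\|\sqrt\rho\,u(t)\|_2^2+\|P(t)\|_1+\int_0^tD\,d\tau\le C.
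\end{equation}
At every time and for every field $v$,
\begin{gather}
\|\sqrt\rho\,v\|_2\le C\|v\|_{H^{\frac n{2\gamma}}},\label{key}\\
\|v\|_{H^\alpha}\le C\big(\|\sqrt\rho\,v\|_2+\|\Lambda^\alpha v\|_2\big),\qquad
\|\sqrt\rho\,u\|_2^2+\|u\|_{H^\alpha}^2\le CD.\label{poinc}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Pi(\rho)=\rho^\gamma/(\gamma-1)$ if $\gamma>1$, and
$\Pi(\rho)=\rho\log\rho-\rho+1\ge0$ if $\gamma=1$. Then
$$
\frac d{dt}\int\Big(\frac12\rho|u|^2+\Pi(\rho)\Big)+D=0.
$$
Together with the conservation of mass, this gives \eqref{energy}. For
$\gamma>1$,
$$
\|\sqrt\rho\,v\|_2\le\|\rho\|_\gamma^{\frac12}\|v\|_{\frac{2\gamma}{\gamma-1}}
\le C\|v\|_{H^{\frac n{2\gamma}}}.
$$
For $\gamma=1$ we use Trudinger's inequality \cite{Str}: there is $c>0$ such that
$\int e^{c|v|^2}\le C$ whenever $\|v\|_{H^{n/2}}\le1$. Since
$c\rho|v|^2\le\Pi(\rho)+e^{c|v|^2}$, we again get \eqref{key}.

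As $\alpha>\frac n{2\gamma}$, \eqref{key} implies
$\|\sqrt\rho\,(v-\bar v)\|_2\le C\|\Lambda^\alpha v\|_2$. Hence
$$
|\bar v|\Big(\int\rho\Big)^{\frac12}\le\|\sqrt\rho\,v\|_2+C\|\Lambda^\alpha v\|_2,
$$
which proves the first part of \eqref{poinc}. The second follows because
$\|\sqrt\rho\,u\|_2\le\|\sqrt\rho\,(u-\bar u)\|_2$ by \eqref{mom}.
\end{proof}

We now introduce
\begin{equation}\label{wz}
z=-A^{-1}\nabla P,\qquad w=u-z,\qquad\text{so that}\qquad Aw=-\rho\dot u.
\end{equation}
Let $s=n+2-2\alpha$. The assumptions on $\alpha$ say that
\begin{equation}\label{s}
0<s\le s_c:=1+\frac{n(\gamma-1)}{2\gamma}<n.
\end{equation}
Define
$$
k(x)=\max\{|x|^{-s},1\},\qquad \Phi=k*P,\qquad Z=\int P\Phi,
$$
$$
X=\int Aw\cdot w,\qquad Z_0=\int Az\cdot z,\qquad Y=e+X+Z.
$$

\begin{lemma}\label{LZbasic}
For all $x\in\T^n$, $r>0$ and $g\in H^{\alpha-1}$,
\begin{gather}
Z_0\le CZ,\qquad Z\le C(1+Z_0),\qquad D\le CY,\qquad Y\le C(1+D+Z_0),\label{equiv}\\
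\int_{B(x,r)}P\le(2r)^{\frac s2}\sqrt Z,\qquad
\int P|g|\le C\sqrt Z\,\|g\|_{H^{\alpha-1}}.\label{morrey}
\end{gather}
\end{lemma}

\begin{proof}
The kernel of $(1-\Delta)^{1-\alpha}$ on $\T^n$ is the periodized Bessel kernel
of order $n-s\in(0,n)$, which is comparable to $k$. Since $P\ge0$, it follows
that $Z\simeq\|P\|_{H^{1-\alpha}}^2$. Also
$Z_0\simeq\|P-\bar P\|_{H^{1-\alpha}}^2$, and $\bar P\le C$. With $u=w+z$, this
gives \eqref{equiv}.

The first part of \eqref{morrey} holds because $k(y-y')\ge(2r)^{-s}$ for
$y,y'\in B(x,r)$. For the second, write $g=(1-\Delta)^{\frac{1-\alpha}2}h$. The
kernel of this operator is positive, so
$$
\int P|g|\le\int P\,(1-\Delta)^{\frac{1-\alpha}2}|h|
\le\|P\|_{H^{1-\alpha}}\|h\|_2.\qedhere
$$
\end{proof}

Let $\Delta_j$, $j\ge0$, be Littlewood-Paley projections whose symbols are
nonnegative, are supported in $2^{j-1}\le|\xi|\le2^{j+1}$, and sum to one on
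$\mathbb Z^n\setminus\{0\}$. Put
$$
[v]_j=2^{j(1+\frac n2)}\|\Delta_jv\|_2,\qquad \|v\|_\B=\sum_{j\ge0}[v]_j.
$$
By the Cauchy-Schwarz inequality,
\begin{equation}\label{Bemb}
\|\nabla v\|_\infty\le C\sum_\xi|\xi||\hat v(\xi)|\le C\|v\|_\B.
\end{equation}
The next lemma contains the dual form of \eqref{key} and its improvement at high
frequencies.

\begin{lemma}\label{Lfreq}
If $Av=\rho g$, then
\begin{equation}\label{freq}
\sum_{j\ge0}[v]_j^2\le C\|\sqrt\rho\,g\|_2^2,\qquad
[v]_j\le C\,(2^{-js}Z)^{\frac1{4\gamma}}\|\sqrt\rho\,g\|_2.
\end{equation}
In particular, $w$ and $\psi:=A^{-1}(\rho u)$ satisfy
\begin{equation}\label{Bbounds}
\|w\|_\B\le C\big(Y+\sqrt G\big),\qquad
\|\psi\|_\B\le C\|\sqrt\rho\,u\|_2\sqrt{\log Y}.
\end{equation}
\end{lemma}

\begin{proof}
The condition $\alpha\ge\alpha_c$ means $1+\frac n2-2\alpha\le-\frac n{2\gamma}$.
Therefore
\begin{equation}\label{vj}
[v]_j\le C2^{-\frac{jn}{2\gamma}}\|\Delta_j(\rho g)\|_2.
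\end{equation}
By \eqref{key} and duality,
$\|\rho g\|_{H^{-n/(2\gamma)}}\le C\|\sqrt\rho\,g\|_2$. This proves the first
part of \eqref{freq}.

The kernel $\phi_j$ of $\Delta_j$ satisfies
$|\phi_j(x)|\le C2^{jn}(1+2^j|x|)^{-n-1}$. Using \eqref{morrey} on balls of radius
$2^{l-j}$, we find
$$
|\phi_j|*P\le C2^{jn}\sum_{l\ge0}2^{-l(n+1)}2^{\frac{(l-j)s}2}\sqrt Z
\le C2^{jn}(2^{-js}Z)^{\frac12}.
$$
The Cauchy-Schwarz and H\"older inequalities give, pointwise,
$$
|\Delta_j(\rho g)|^2\le(|\phi_j|*\rho)\,\big(|\phi_j|*(\rho|g|^2)\big)
\le C(|\phi_j|*P)^{\frac1\gamma}\,\big(|\phi_j|*(\rho|g|^2)\big).
$$
After integration we obtain
$$
\|\Delta_j(\rho g)\|_2^2\le C2^{\frac{jn}\gamma}(2^{-js}Z)^{\frac1{2\gamma}}
\|\sqrt\rho\,g\|_2^2.
$$
With \eqref{vj}, this is the second part of \eqref{freq}.

Note that $\psi$ is well defined by \eqref{mom}. To prove \eqref{Bbounds}, split
the sum over $j$ at $2^{js}=Y$. By the second part of \eqref{freq}, the terms
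with $2^{js}>Y$ contribute at most $C\sqrt G$ for $w$ and
$C\|\sqrt\rho\,u\|_2$ for $\psi$. Since $1+\frac n2-\alpha=\frac s2$, we have
$[w]_j\le C2^{js/2}\sqrt X$, so the remaining terms for $w$ sum to at most $CY$.
There are at most $C\log Y$ remaining terms for $\psi$. We estimate their sum by
the Cauchy-Schwarz inequality and the first part of \eqref{freq}.
\end{proof}

\subsection{Evolution of the Riesz energy of the pressure}

We have $z=F*P$, where $F$ is the kernel of the multiplier
$$
\frac{-i\xi}{\nu_1|\xi|^{2\alpha}+\nu_0|\xi|^2},\qquad
\xi\in\mathbb Z^n\setminus\{0\}.
$$
A multiplier $b$ is said to have order $r$ if
$|\partial^\beta b(\xi)|\le C_\beta|\xi|^{r-|\beta|}$ for $|\xi|\ge\frac12$ and all
$\beta$. We need two classical facts, valid for $0<\sigma<n$.
\begin{itemize}
\item[(K1)] The periodic kernel of a multiplier of order $\sigma-n$ is an
integrable function, smooth away from the origin and bounded by
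$C|x|^{-\sigma}$. This follows from a dyadic decomposition and Poisson summation.
\item[(K2)] The periodic kernel of $|\xi|^{\sigma-n}$ equals $c|x|^{-\sigma}$ plus
a smooth function on $(-\pi,\pi)^n$, with $c>0$
\cite[Chapter VII, Section 2]{SW}.
\end{itemize}
The lower order terms will be measured by
$$
\Psi=|x|^{-s'}*P,\qquad s'=\max\Big\{\frac s4,\,2s-n\Big\}\in(0,s).
$$

\begin{lemma}\label{Lz}
We have $\nabla F\in L^1$ and $\dv z\ge-C$. There is a constant $c_0>0$ such that
\begin{equation}\label{divz}
\dv z\ge c_0(n-s)\Phi-C\Psi
\end{equation}
and, for $x\in\T^n$ and $h\in\R^n$ with $0<|h|\le1$,
\begin{equation}\label{oneside}
\frac{h\cdot(z(x+h)-z(x))}{|h|^2}\ge-\frac{c_0(s-1)_+}2\big(\Phi(x)+\Phi(x+h)\big)
-C\big(\Psi(x)+\Psi(x+h)\big).
\end{equation}
\end{lemma}

\begin{proof}
The multiplier of $\nabla F$ has order $2-2\alpha=s-n$. By (K1), $\nabla F\in L^1$
and $F$ is smooth away from the origin. We claim that, for some $c_0>0$,
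\begin{equation}\label{Fexp}
F(x)=c_0\frac x{|x|^s}+F_1(x),\qquad |\nabla F_1(x)|\le C|x|^{-s'}
\qquad\text{for }0<|x|\le2.
\end{equation}
Let $F^0$ be the kernel obtained by setting $\nu_0=0$. It is curl free, and by
(K2) its divergence is $c_0(n-s)|x|^{-s}$ plus a smooth function, with $c_0>0$.
Thus $F^0-c_0x|x|^{-s}$ is curl free with smooth divergence, hence smooth, in
$|x|<3$. The multiplier of $\nabla(F-F^0)$ has order
$4-4\alpha=(2s-n)-n\le s'-n$. So (K1) gives \eqref{Fexp}.

It follows that $\dv F\ge c_0(n-s)k-C|x|^{-s'}\ge-C$ on $\T^n$. Since $P\ge0$ and
$\|P\|_1\le C$, we obtain \eqref{divz} and $\dv z\ge-C$.

Next let $y,y'\in\R^n$, with $0<b=|y|\le b'=|y'|$. Since $y\cdot y'\le bb'$,
$$
(y-y')\cdot\Big(\frac y{b^s}-\frac{y'}{b'^s}\Big)
=b^{2-s}+b'^{2-s}-(y\cdot y')(b^{-s}+b'^{-s})\ge(b-b')(b^{1-s}-b'^{1-s}).
$$
The right-hand side is nonnegative if $s\le1$. If $s>1$, the convexity of
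$r^{-s}$ gives
$$
b^{1-s}-b'^{1-s}=(s-1)\int_b^{b'}r^{-s}\,dr\le\frac{s-1}2(b'-b)(b^{-s}+b'^{-s}).
$$
As $b'-b\le|y-y'|$, we conclude in both cases that
\begin{equation}\label{elem}
(y-y')\cdot\Big(\frac y{|y|^s}-\frac{y'}{|y'|^s}\Big)
\ge-\frac{(s-1)_+}2|y-y'|^2\big(|y|^{-s}+|y'|^{-s}\big).
\end{equation}
If also $b'\le2$, join $y$ to $y'$ by an arc on the sphere of radius $b$ followed
by a radial segment. This path has length at most $C|y-y'|$, so
\begin{equation}\label{F1}
|F_1(y)-F_1(y')|\le C|y-y'|\big(|y|^{-s'}+|y'|^{-s'}\big).
\end{equation}

Now let $y\in\T^n$ and $|h|\le1$, with $y\ne0$ and $y+h\ne0$. We assert that
\begin{align*}
h\cdot(F(y+h)-F(y))\ge&-\frac{c_0(s-1)_+}2|h|^2\big(k(y)+k(y+h)\big)\\
&-C|h|^2\big(|y|^{-s'}+|y+h|^{-s'}\big).
\end{align*}
If one of the two points is within distance $1$ of the origin, both lie in the
ball of radius $2$, and the assertion follows from \eqref{Fexp}, \eqref{elem} and
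\eqref{F1}. Otherwise the segment from $y$ to $y+h$ stays at distance at least
$\frac12$ from the origin. The left-hand side is then at least $-C|h|^2$, which
is enough because $|x|^{-s'}$ has a positive lower bound on $\T^n$. Integrating
against $P(x-y)\,dy$ gives \eqref{oneside}.
\end{proof}

The derivative of $Z$ is computed in the symmetrized form that is usual for
interaction energies, see for example \cite{Serfaty}.

\begin{lemma}\label{LZ}
The function $Z$ is locally Lipschitz in time, and almost everywhere
\begin{equation}\label{Zineq}
\frac d{dt}Z\le C\|\nabla w\|_\infty Z+C\big(Z+Z^{\frac32}\big).
\end{equation}
\end{lemma}

\begin{proof}
The pressure satisfies
\begin{equation}\label{Peq}
P_t+\dv(Pu)=-(\gamma-1)P\dv u.
\end{equation}
Write $Z=\iint k(x-y)P(x)P(y)\,dx\,dy$ in Lagrangian coordinates. Along two
trajectories, the time derivative of $k(x-y)$ is bounded by
$s\|\nabla u\|_\infty k(x-y)$. We may therefore differentiate under the integral,
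and find
\begin{align*}
\frac d{dt}Z=&-2(\gamma-1)\int P\Phi\dv u\\
&-s\int\!\!\int_{|h|<1}P(x)P(x+h)\,k(h)\,
\frac{h\cdot(u(x+h)-u(x))}{|h|^2}\,dh\,dx.
\end{align*}
Insert $u=w+z$. The terms with $w$ are bounded by $C\|\nabla w\|_\infty Z$. For
the terms with $z$ we use \eqref{divz}, \eqref{oneside} and the inequality
$$
\int\!\!\int_{|h|<1}P(x)P(x+h)k(h)\big(g(x)+g(x+h)\big)\,dh\,dx\le2\int P\Phi g,
\qquad g\ge0,
$$
with $g=\Phi$ and $g=\Psi$. The result is
\begin{equation}\label{Zfull}
\frac d{dt}Z+c_0\kappa\int P\Phi^2\le C\|\nabla w\|_\infty Z+C\int P\Phi\Psi,
\end{equation}
where
$$
\kappa=2(\gamma-1)(n-s)-s(s-1)_+.
$$

Suppose $\gamma>1$. Since $\kappa$ decreases in $s$, \eqref{s} gives
$$
\kappa\ge\frac{\gamma-1}{2\gamma}\big(4\gamma(n-s_c)-ns_c\big)
=\frac{\gamma-1}{2\gamma}\Big[(n-2)\Big(2\gamma-\frac n2\Big)+\frac{n^2}{2\gamma}\Big]>0
$$
for $n=2,3$. Since $s'<s$, we have
$\Psi\le\varepsilon\Phi+C_\varepsilon\|P\|_1$ for every $\varepsilon>0$. Taking
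$\varepsilon$ small in \eqref{Zfull} proves \eqref{Zineq}.

Suppose $\gamma=1$. Then $s\le1$, so $\kappa=0$ and $s'=\frac s4$. By
\eqref{morrey} and a dyadic decomposition,
$$
\|\Psi\|_\infty\le C\sum_{l\ge0}2^{\frac{ls}4}2^{-\frac{ls}2}\sqrt Z\le C\sqrt Z,
$$
and \eqref{Zineq} follows again.
\end{proof}

\subsection{Uniform in time bound of $\|u(t)\|_{H^\alpha}$}

The transport terms are handled by the trilinear form
$$
\mathcal T(u;v,v')=\int Av\cdot(u\cdot\nabla v')+\int Av'\cdot(u\cdot\nabla v).
$$

\begin{lemma}\label{Ltri}
For sufficiently smooth fields $v,v'$,
\begin{gather}
|\mathcal T(u;v,v')|\le C\|v\|_\B\|\Lambda^\alpha u\|_2\|\Lambda^\alpha v'\|_2,
\label{tri}\\
\Big|\int Av\cdot\dot z\Big|\le C\|v\|_\B\sqrt{DZ}.\label{zdot}
\end{gather}
\end{lemma}

\begin{proof}
Let $\xi,\eta,\zeta$ be the frequencies of $u,v,v'$. Since $a$ is symmetric,
$$
|\mathcal T(u;v,v')|\le C\sum_{\xi+\eta+\zeta=0}
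|\zeta\otimes a(\eta)+\eta\otimes a(\zeta)|\,
|\hat u(\xi)||\hat v(\eta)||\hat v'(\zeta)|.
$$
Let $N_-$ and $N_+$ be the smallest and the largest of $|\xi|,|\eta|,|\zeta|$.
The middle one is at least $N_+/2$. We have
$$
|\zeta\otimes a(\eta)+\eta\otimes a(\zeta)|\le CN_-N_+^{2\alpha}.
$$
This is clear if $N_-$ is $|\eta|$ or $|\zeta|$. If $N_-=|\xi|$, it follows from
the mean value theorem and the identity
$$
\zeta\otimes a(\eta)+\eta\otimes a(\zeta)
=\eta\otimes\big(a(\eta+\xi)-a(\eta)\big)-\xi\otimes a(\eta),
$$
which uses that $a$ is even.

In the terms with $N_-=|\eta|$, we bound $N_-N_+^{2\alpha}$ by
$C|\eta||\xi|^\alpha|\zeta|^\alpha$. Their sum satisfies \eqref{tri} by the
Cauchy-Schwarz inequality and \eqref{Bemb}. In the terms with $N_-=|\xi|$, we
bound it by $C|\xi||\eta|^\alpha|\zeta|^\alpha$ and decompose $v$ dyadically.
Their sum is at most
$$
C\sum_{j\ge0}\Big(\sum_{|\xi|\le2^{j+1}}|\xi||\hat u(\xi)|\Big)
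2^{j\alpha}\|\Delta_jv\|_2\|\Lambda^\alpha v'\|_2.
$$
Since $s>0$, the inner sum is at most $C2^{js/2}\|\Lambda^\alpha u\|_2$. As
$\alpha+\frac s2=1+\frac n2$, we obtain the bound \eqref{tri} again. The terms
with $N_-=|\zeta|$ are treated in the same way, with $u$ and $v'$ exchanged.

For \eqref{zdot}, the equations $Az=-\nabla P$ and \eqref{Peq} give
\begin{align*}
\int Av\cdot z_t&=\int P_t\dv v
=\int Pu\cdot\nabla\dv v-(\gamma-1)\int P\dv u\dv v,\\
\int Az\cdot(u\cdot\nabla v)&=\int Pu\cdot\nabla\dv v
+\int P\,\partial_iu_j\partial_jv_i.
\end{align*}
Hence
$$
\int Av\cdot\dot z=\mathcal T(u;v,z)
-\int P\big(\partial_iu_j\partial_jv_i+(\gamma-1)\dv u\dv v\big).
$$
We apply \eqref{tri} and \eqref{equiv} to the first term. For the second we use
\eqref{Bemb}, and \eqref{morrey} with $g=\nabla u$.
\end{proof}

We can now prove the central estimate.

\begin{lemma}\label{Lmain}
We have
\begin{equation}\label{main}
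Y(t)+\|u(t)\|_{H^\alpha}^2\le C,\qquad \int_0^tG\,d\tau\le C(1+t).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Since $w_t=\dot u-\dot z-u\cdot\nabla w$ and $Aw=-\rho\dot u$,
$$
\frac12\frac d{dt}X=\int Aw\cdot w_t
=-G-\int Aw\cdot\dot z-\frac12\mathcal T(u;w,w).
$$
By Lemma \ref{Ltri} and \eqref{equiv}, the last two terms are bounded by
$C\|w\|_\B Y$. Adding \eqref{Zineq} and using \eqref{Bemb} and \eqref{Bbounds}, we
get $\frac d{dt}Y+2G\le C(Y+\sqrt G)Y$. Therefore
\begin{equation}\label{Yineq}
\frac d{dt}Y+G\le CY^2.
\end{equation}

\emph{Step 2.} Put $\ell=\log Y\ge1$ and $J=\int\rho u\cdot z$. Since
$\rho u=A\psi$, we have $J=\int P\dv\psi$. By \eqref{energy}, \eqref{Bemb} and
\eqref{Bbounds},
\begin{equation}\label{J}
|J|\le C\sqrt\ell.
\end{equation}
From $\rho\dot u=Az-Au$ we obtain
$$
\frac d{dt}J=\int\rho\dot u\cdot z+\int\rho u\cdot\dot z
=Z_0-\int Au\cdot z+\int A\psi\cdot\dot z.
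$$
Here $|\int Au\cdot z|\le\sqrt{DZ_0}$. Lemma \ref{Len} gives
$\|\sqrt\rho\,u\|_2\le C\min\{1,\sqrt D\}$. So \eqref{zdot}, \eqref{Bbounds} and
\eqref{equiv} imply
$$
\Big|\int A\psi\cdot\dot z\Big|
\le C\|\sqrt\rho\,u\|_2\sqrt{\ell D}\,\big(\sqrt{Z_0}+1\big)
\le C\sqrt{\ell DZ_0}+C\ell D.
$$
Young's inequality yields $Z_0\le2\frac d{dt}J+C\ell D$. By \eqref{equiv}, there
is a constant $C_1$ such that
\begin{equation}\label{Yint}
Y\le C_1\Big(1+\ell D+\frac d{dt}J\Big).
\end{equation}

\emph{Step 3.} By \eqref{Yineq}, $\frac d{dt}\ell\le CY$. Let
$t_0\le t\le t_0+2$. Integrating, and using \eqref{Yint} and \eqref{J}, we find
$$
\ell(t)\le\ell(t_0)+C+C\sqrt{\ell(t_0)}+C\sqrt{\ell(t)}+C\int_{t_0}^tD\ell\,d\tau.
$$
We absorb $C\sqrt{\ell(t)}$ by Young's inequality. The Gronwall inequality and
\eqref{energy} then give
\begin{equation}\label{short}
\ell(t)\le C\ell(t_0),\qquad t_0\le t\le t_0+2.
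\end{equation}
If $t_0+2<T^*$, we integrate \eqref{Yint} once more and get
$\int_{t_0}^{t_0+2}Y\,d\tau\le C\ell(t_0)$. Hence there is
$t_1\in[t_0+1,t_0+2]$ with
$$
\ell(t_1)\le\log(C\ell(t_0))\le\tfrac12\ell(t_0)+C.
$$
Start from $t_0=0$, where $\ell\le C$, and repeat this choice as long as
$t_i+2<T^*$. The values $\ell(t_i)$ are bounded by a constant $C$, and the
intervals $[t_i,t_i+2]$ cover $[0,T^*)$. By \eqref{short}, $Y\le C$. The rest of
\eqref{main} follows from \eqref{poinc}, \eqref{equiv} and \eqref{Yineq}.
\end{proof}

\subsection{Bounds of the density and time-weighted estimates}

\begin{lemma}\label{Lrho}
We have $\|\rho(t)\|_\infty\le Ce^{Ct}$. Consequently, for $t\le T$,
\begin{equation}\label{basic}
\|\rho(t)\|_\infty+\|u(t)\|_{H^\alpha}+\int_0^tG\,d\tau\le C_T.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Lz}, \eqref{Bemb}, \eqref{Bbounds} and \eqref{main},
$$
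(\partial_t+u\cdot\nabla)\log\rho=-\dv z-\dv w\le C\big(1+\sqrt G\big).
$$
Integrate along trajectories and use \eqref{main}.
\end{proof}

The next three lemmas rely on the preceding estimates only through
\eqref{poinc}, \eqref{basic} and $\nabla F\in L^1$. Since $2\alpha-1>\frac n2$,
we have
\begin{equation}\label{prod}
\|v\cdot\nabla v'\|_2\le C\|v\|_{H^\alpha}\|v'\|_{H^\alpha},\qquad
\|v\|_4\le C\|v\|_{H^\alpha}.
\end{equation}

\begin{lemma}\label{Llip}
For $t\le T$,
\begin{gather*}
\|\rho(t)\|_{W^{1,p}}+\|\rho_t(t)\|_2+\|P_t(t)\|_2\le C_T,\qquad
\min\rho(t)\ge C_T^{-1}\min\rho_0,\\
\int_0^t\big(\|w\|_{H^{2\alpha}}^2+\|u\|_{H^{2\alpha}}^2+\|\nabla u\|_\infty^2
+\|\sqrt\rho\,u_t\|_2^2\big)\,d\tau\le C_T.
\end{gather*}
\end{lemma}

\begin{proof}
We have $\|Aw\|_2^2\le\|\rho\|_\infty G$ and $\bar w=\bar u$. So $w$ is bounded in
$L^2H^{2\alpha}$, and by \eqref{p} in $L^2W^{2,p}$ and $L^2W^{1,\infty}$. Since
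$\nabla F\in L^1$,
\begin{equation}\label{zLp}
\|\nabla z\|_\infty\le C\|P\|_\infty,\qquad
\|\nabla z\|_{W^{l,p}}\le C\|P\|_{W^{l,p}}.
\end{equation}
Thus $\nabla u$ is bounded in $L^2L^\infty$. This gives the lower bound of $\rho$.
As $\|P\|_{W^{1,p}}\le C_T\|\rho\|_{W^{1,p}}$, the estimate \eqref{transport} with
$l=1$, \eqref{zLp} and the Gronwall inequality bound $\rho$ in $W^{1,p}$. Then
$z$ is bounded in $L^\infty H^{2\alpha}$. Because $p>n$, the equations for $\rho$
and $P$ give $\|\rho_t\|_2+\|P_t\|_2\le C_T\|u\|_{H^1}$. Finally,
$\|\sqrt\rho\,u_t\|_2\le\sqrt G+C_T$ by \eqref{prod}.
\end{proof}

\begin{lemma}\label{Lweight}
For $t\le T$,
$$
t\|\sqrt\rho\,u_t(t)\|_2^2+\int_0^t\tau\|u_t\|_{H^\alpha}^2\,d\tau\le C_T.
$$
\end{lemma}

\begin{proof}
Differentiate the momentum equation in time and test with $u_t$. This gives
\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho\,u_t\|_2^2+\int Au_t\cdot u_t
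=&-2\int\rho(u\cdot\nabla u_t)\cdot u_t-\int\rho_t(u\cdot\nabla u)\cdot u_t\\
&-\int\rho(u_t\cdot\nabla u)\cdot u_t+\int P_t\dv u_t.
\end{align*}
By \eqref{basic}, \eqref{prod} and Lemma \ref{Llip}, the four terms on the right
are bounded, in order, by
\begin{gather*}
C_T\|\sqrt\rho\,u_t\|_2\|u_t\|_{H^\alpha},\qquad
\|\rho_t\|_2\|\nabla u\|_\infty\|u\|_4\|u_t\|_4
\le C_T\|\nabla u\|_\infty\|u_t\|_{H^\alpha},\\
\|\nabla u\|_\infty\|\sqrt\rho\,u_t\|_2^2,\qquad C_T\|u_t\|_{H^\alpha}.
\end{gather*}
Using \eqref{poinc} with $v=u_t$ and Young's inequality, we obtain for some $c>0$
$$
\frac d{dt}\|\sqrt\rho\,u_t\|_2^2+c\|u_t\|_{H^\alpha}^2
\le C_T\big(1+\|\nabla u\|_\infty^2\big)\big(1+\|\sqrt\rho\,u_t\|_2^2\big).
$$
Multiply by $t$, and apply the Gronwall inequality and Lemma \ref{Llip}.
\end{proof}

\subsection{Higher order estimates}

\begin{lemma}\label{Lsmooth}
We have $T^*=\infty$, and $(\rho,u)$ is smooth on $\T^n\times[0,\infty)$.
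\end{lemma}

\begin{proof}
Suppose $T^*<\infty$. In this proof all bounds are on $(0,T^*)$, and may depend
on $\min\rho_0$ and on higher norms of the data. The density is bounded above and
below by positive constants, and
\begin{equation}\label{weq}
\rho w_t+Aw=-\rho(u\cdot\nabla u+z_t).
\end{equation}
By \eqref{Peq} and $2\alpha-1\ge1$,
\begin{equation}\label{zt}
\|z_t\|_{H^l}\le C(l)\|P_t\|_{H^{l-1}}
\le C(l)\|P\|_{L^\infty\cap W^{l,p}}\|u\|_{H^{\max\{l,1\}}},\qquad l\ge0.
\end{equation}
We show by induction that $w\in\X^l_{T^*}$ for $0\le l\le m$. The case $l=0$
follows from \eqref{basic}, Lemma \ref{Llip} and \eqref{zt}.

Assume $w\in\X^l_{T^*}$. Then $w\in L^2W^{l+2,p}$. The bounds on $\rho$ and the
Gagliardo-Nirenberg inequality bound $\|P\|_{W^{l+1,p}}$ by a constant times
$\|\rho\|_{W^{l+1,p}}$. So \eqref{transport}, \eqref{zLp} and the Gronwall
inequality give
\begin{equation}\label{level}
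\rho\in L^\infty W^{l+1,p},\qquad z\in L^\infty H^{l+2\alpha},\qquad
u\in L^\infty H^{l+\alpha}\cap L^2H^{l+2\alpha}.
\end{equation}
By \eqref{zt}, $z_t\in L^\infty H^{l+1}$. The pointwise product maps
$H^{l+\alpha}\times H^{l+2\alpha-1}$ into $H^{l+1}$, because $\alpha>1$ and
$3\alpha>\frac32+\frac{3n}4\ge2+\frac n2$. Hence the right-hand side of
\eqref{weq} lies in $L^2H^{l+1}$, and Lemma \ref{Llin} gives
$w\in\X^{l+1}_{T^*}$.

Thus \eqref{level} holds with $l=m$, and Lemma \ref{Lloc} continues the solution
beyond $T^*$. This contradiction shows that $T^*=\infty$. The argument applies to
every large $m$, and by uniqueness the solution does not depend on $m$. Smoothness
in time follows from the equations.
\end{proof}

\subsection{The proof of Theorem \ref{Th1}}\label{Sfinal}

\emph{Existence.} Let $(\rho_0,u_0)$ satisfy \eqref{data}. Mollify both functions
at scale $\varepsilon$, and add $\varepsilon$ to the density. Lemma \ref{Lsmooth}
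provides global smooth solutions $(\rho^\varepsilon,u^\varepsilon)$, and the
constants $C$, $C_T$ do not depend on $\varepsilon$. By Lemmas
\ref{Lmain}--\ref{Lweight}, these solutions satisfy \eqref{unif} and are bounded
in the spaces \eqref{class}, in the frames where \eqref{mom} holds.

Only the time derivatives are affected by the return to the original frame. They
change by $u^\varepsilon_\infty\cdot\nabla\rho^\varepsilon$ and
$u^\varepsilon_\infty\cdot\nabla u^\varepsilon$, where
$|u_\infty^\varepsilon|\le C$. So \eqref{basic} and Lemma \ref{Llip} remain
valid. The proof of Lemma \ref{Lweight} does not use \eqref{mom}, and it applies
in the original frame as well. We work in that frame from now on.

By the Arzel\`a-Ascoli theorem, along a subsequence, $\rho^\varepsilon\to\rho$
uniformly on $\T^n\times[0,T]$ and $u^\varepsilon\to u$ in $C([\tau,T];H^1)$, for
all $0<\tau<T$. Together with weak convergence of the derivatives, this shows
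that $(\rho,u)$ satisfies the equations, \eqref{class} and \eqref{unif}. The
initial conditions hold because $\partial_t\rho^\varepsilon$ and
$\partial_t(\rho^\varepsilon u^\varepsilon)$ are bounded in $L^2(0,T;L^2)$.

\smallskip
\emph{Large time behavior.} For a smooth solution satisfying \eqref{mom}, the
function $K=\|\sqrt\rho\,u\|_2^2$ obeys
$$
\Big|\frac d{dt}K\Big|=2\Big|\int Aw\cdot u\Big|\le2\sqrt{XD}\le C,\qquad
\int_0^\infty K\,dt\le C\int_0^\infty D\,dt\le C,
$$
by Lemmas \ref{Len} and \ref{Lmain}. Passing to the limit, we see that
$\|\sqrt\rho\,(u-u_\infty)\|_2^2$ is Lipschitz and integrable on $(0,\infty)$.
This proves \eqref{decay}.

\smallskip
\emph{Uniqueness.} We follow the weighted Gronwall argument of \cite{Li,WY}. Let
$(\rho_i,u_i)$, $i=1,2$, be strong solutions with the same data, and let $\delta$
denote the first minus the second. Constants $C_T$ may now depend on their norms
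in \eqref{class}. With $\dot u_2=\partial_tu_2+u_2\cdot\nabla u_2$, we have
\begin{gather*}
\partial_t\delta\rho+\dv(\delta\rho\,u_1)=-\dv(\rho_2\,\delta u),\\
\rho_1(\partial_t\delta u+u_1\cdot\nabla\delta u)+A\delta u
=-\nabla\delta P-\delta\rho\,\dot u_2-\rho_1\delta u\cdot\nabla u_2.
\end{gather*}
Note that $\nabla u_i\in L^2(0,T;L^\infty)$ and
$\|\dv(\rho_2\delta u)\|_2\le C_T\|\delta u\|_{H^1}$. The first equation
therefore gives
$$
\|\delta\rho(t)\|_2^2\le C_T\,t\int_0^t\|\delta u\|_{H^\alpha}^2\,d\tau.
$$
Also $|\delta P|\le C_T|\delta\rho|$. The first inequality in \eqref{poinc} holds
for $\rho_1$, which is bounded and has constant positive mass. Testing the second
equation with $\delta u$ and using \eqref{prod}, we get for $t>0$ and some $c>0$
\begin{align*}
\frac d{dt}\|\sqrt{\rho_1}\,\delta u\|_2^2+c\|\delta u\|_{H^\alpha}^2
\le{}&C_T(1+\|\nabla u_2\|_\infty)\|\sqrt{\rho_1}\,\delta u\|_2^2\\
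&+C_T(1+\|\dot u_2\|_4^2)\|\delta\rho\|_2^2.
\end{align*}
Hence
$N(t)=\|\sqrt{\rho_1}\,\delta u\|_2^2+c\int_0^t\|\delta u\|_{H^\alpha}^2d\tau$
satisfies
$$
\frac d{dt}N\le C_T\big(1+\|\nabla u_2\|_\infty+t\|\dot u_2\|_4^2\big)N.
$$
The coefficient is integrable on $(0,T)$ by \eqref{class}, since
$\|\dot u_2\|_4\le C_T(\|\partial_tu_2\|_{H^\alpha}+\|\nabla u_2\|_\infty)$.
Moreover,
$$
\|\sqrt{\rho_1}\,\delta u\|_2^2=\int(\rho_1u_1-\rho_2u_2)\cdot\delta u
-\int\delta\rho\,u_2\cdot\delta u\longrightarrow0\qquad\text{as }t\to0.
$$
So $N\equiv0$, and then $\delta u=0$ and $\delta\rho=0$. The statement on smooth
data follows from Lemma \ref{Lsmooth}. Theorem \ref{Th1} is proved. \qed

\appendix
\section{The case $\alpha\ge1+\frac n2$}

In this range the Riesz energy is not needed. The density can be bounded
directly by the commutator argument that is classical for $\alpha=1$
\cite{VK,Des,PLL}.

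\begin{thm}\label{Th2}
Let $n\in\{2,3\}$, $\gamma\ge1$ and $\alpha\ge1+\frac n2$. For data satisfying
\eqref{data}, the system \eqref{CNS} has a unique global strong solution. It is
smooth, with positive density, if the data are smooth and $\rho_0>0$.
\end{thm}

\begin{proof}
Lemmas \ref{Llin}--\ref{Len} hold for all $\alpha\ge\alpha_c$. So do Lemmas
\ref{Llip}--\ref{Lsmooth} and the existence and uniqueness arguments of
Subsection \ref{Sfinal}, once $\nabla F\in L^1$ and \eqref{basic} are known. We
verify these two facts for the solution of Lemma \ref{Lloc}, assuming
\eqref{mom}.

The multiplier of $F$ is summable, so $F$ is bounded. The multiplier of
$\nabla F$ has order $-n$, so $|\nabla F|\le C|x|^{-1/2}$ by (K1). We also have
$\dv F\ge-C$. Indeed, its multiplier is summable if $\alpha>1+\frac n2$. If
$\alpha=1+\frac n2$, it differs by a summable sequence from
$\nu_1^{-1}(1+|\xi|^2)^{-n/2}$, whose kernel is positive. Hence $\dv z\ge-C$.

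Let $\theta(x)=\int F(x-y)\cdot(\rho u)(y)\,dy$. Then
$|\theta|\le C\|\rho u\|_1\le C$. By \eqref{wz},
$\dv w(x)=\int F(x-y)\cdot(\rho\dot u)(y)\,dy$, and therefore
$$
\dot\theta(x)=\dv w(x)+\int\big(u_j(x)-u_j(y)\big)\,\partial_jF(x-y)\cdot(\rho u)(y)\,dy.
$$
The Sobolev embedding gives $|u(x)-u(y)|\le C\sqrt D\,|x-y|^{1/2}$, so the
integral is bounded by $C\sqrt D$. Thus
$$
(\partial_t+u\cdot\nabla)(\log\rho+\theta)\le C\big(1+\sqrt D\big),
$$
and $\|\rho(t)\|_\infty\le C_T$ by \eqref{energy}.

It follows that $\|z\|_{H^\alpha}\le C_T$, so $D\le2X+C_T$. Test \eqref{weq} with
$w_t$. By \eqref{prod}, \eqref{zt} with $l=0$, and \eqref{poinc},
$$
\frac d{dt}X+\|\sqrt\rho\,w_t\|_2^2\le C_T\|u\cdot\nabla u+z_t\|_2^2
\le C_T(D^2+D)\le C_TD(1+X).
$$
The Gronwall inequality and \eqref{energy} bound $X$ and
$\int_0^t\|\sqrt\rho\,w_t\|_2^2\,d\tau$. Since $\dot u=w_t+u\cdot\nabla u+z_t$, we
obtain \eqref{basic}.
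\end{proof}

\end{document}
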